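\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\DeltabarY}{\overline{\Delta}(Y)}
\newcommand{\Span}[1]{\langle #1\rangle}

\title{A short proof of the orbit formula for smooth rational curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

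\begin{document}
\begin{abstract}
Brandhorst and Gonz\'alez-Alonso counted the smooth rational curves on an Enriques surface up to automorphisms. We give a short proof of their formula. The main step moves the curves into the fibers of an elliptic fibration whose class modulo $2$ is prescribed.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be an Enriques surface over an algebraically closed field of characteristic different from two, that is, the quotient of a K3 surface by an involution without fixed points. Its smooth rational curves, or $(-2)$-curves, define the facets of its nef cone. There may be infinitely many of them, but they fall into finitely many orbits under $\Aut(Y)$. Brandhorst and Gonz\'alez-Alonso \cite{BGA25} found a closed formula for the number of orbits. We give a new and shorter proof of it.

The formula involves two finite invariants. Let $L$ be the numerical lattice of $Y$ and $V=L/2L$. Write $\R(Y)\subseteq L$ for the set of classes of $(-2)$-curves, $W(Y)$ for the group generated by their reflections, and $\Aut^*(Y)$ for the image of $\Aut(Y)$ in $O(L)$. The first invariant is the \emph{Vinberg group} $\Gbar_Y$, the image in $O(V)$ of
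\[G_Y=W(Y)\rtimes \Aut^*(Y).\]
The second is the image $\DeltabarY\subseteq V$ of the set $\Delta(Y)=W(Y)\R(Y)$ of \emph{splitting roots}. It encodes the \emph{Nikulin root invariant} \cite{Nik84}. We make it a graph by joining two vectors whose product is $1$. Each connected component $\sigma$ is the image of the roots of an irreducible root lattice $R_\sigma$ under a linear map $R_\sigma/2R_\sigma\to V$, see Section~\ref{sec:root}. The \emph{type} of $\sigma$ is the pair formed by $R_\sigma$ and the kernel of this map.

\begin{theorem}[{\cite[Theorem 1.2]{BGA25}}]\label{thm:main}
Let $a_n$, $d_n$, $e_n$, $a_7'$, $d_8'$ count the $\Gbar_Y$-orbits of connected components of $\DeltabarY$ of the types $(A_n,0)$, $(D_n,0)$, $(E_n,0)$, $(A_7,\ZZ/2\ZZ)$, $(D_8,\ZZ/2\ZZ)$, respectively. Then $\Aut(Y)$ has exactly
\[\sum_{n=1}^9 a_n+\sum_{n=4}^8 d_n+2d_9+e_6+2e_7+4e_8+a_7'+2d_8'\]
orbits on the set of $(-2)$-curves of $Y$.
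\end{theorem}

The new ingredient has the following geometric form.

\begin{proposition}\label{prop:intro}
Let $\sigma$ be a connected component of $\DeltabarY$. Consider an elliptic fibration on $Y$ whose half fiber is orthogonal to $\sigma$ modulo $2$. Then every $(-2)$-curve with class in $\sigma$ is mapped by some automorphism of $Y$ to a fiber component of this fibration.
\end{proposition}

Thus, for every type except $(A_9,0)$, all orbits over $\sigma$ are visible in one extended Dynkin diagram.

Before \cite{BGA25}, the general nodal surface had been treated by Cossec and Dolgachev \cite{CD85} and again by Allcock \cite{All18}, and Brandhorst and Shimada \cite{BS22} had computed the orbits for many families by machine. The proof in \cite{BGA25} classifies root sublattices of $L$ up to the $2$-congruence subgroup, then the maximal $ADE$-configurations of curves, and then finds a representative for each orbit of such configurations. To separate orbits it draws on the theory of Enriques surfaces with finite automorphism group, with numerically trivial automorphisms, or of zero entropy. None of this is needed here, and no statement of \cite{BGA25} is assumed. From \cite{BGA24,BGA25} we do take two ideas: to exploit that $G_Y$ contains the $2$-congruence subgroup, and to compare elliptic fibrations whose half fibers have product $1$.

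\subsection*{Outline}
Section~\ref{sec:prelim} lists the results that we quote. In Section~\ref{sec:root} we discard all walls of the nef cone except those over one component $\sigma$. This does not change the number of orbits over $\sigma$. In Section~\ref{sec:fibers} we tile the enlarged cone by Coxeter simplices and deduce Proposition~\ref{prop:intro}. In Section~\ref{sec:orbits} symmetries of fibers bound the number of orbits from above. For the four types of weight greater than one, a finite invariant set gives the matching lower bound.

\section{Preliminaries and notation}\label{sec:prelim}
A \emph{root} is a vector $r$ with $r^2=-2$, and $s_r(x)=x+(x.r)r$ is its reflection. A bar denotes reduction modulo $2$. The reduction of an even lattice carries the quadratic form $q(\bar x)=x^2/2 \bmod 2$. Isotropic vectors are understood to be non-zero. We write $\Span{S}$ for the span of a set $S$. If $S$ consists of roots or of their reductions, $W(S)$ is the group generated by the corresponding reflections.

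\subsection{Root lattices}
Root lattices are negative definite, and we use the usual coordinates $\epsilon_i$ for $A_n$ and $D_n$. The \emph{null vector} $[F]$ of an extended Dynkin diagram $F$ of roots is the sum of its vertices with their usual multiplicities. We call $\widetilde A_{n-1}$ a \emph{cycle} of length $n$, also for $n=2$. The following facts are classical, see \cite[Chapter VI]{Bou68} and, for (R5), \cite{BdS49}.
\begin{itemize}
\item[(R1)] An irreducible root system of rank $n$ and Coxeter number $\kappa$ has $n\kappa/2$ pairs $\pm r$, and each pair has odd product with $2\kappa-4$ others. So the resulting graph determines the type. We have $\kappa\le n+1$ only for $A_n$.
\item[(R2)] The $120$ pairs of roots of $E_8$ correspond bijectively to the vectors with $q=1$ in $E_8/2E_8$, and $O(E_8)\to O(E_8/2E_8)$ is surjective.
\item[(R3)] Let $m$ be the index of a root lattice $R\subseteq E_8$ in its primitive closure $R'$. Then $m=1$ for $A_1,\dots,A_6,E_6,E_7$, and $m=2$ for $D_8$, and $m=3$ for $A_8$. For $A_7$ either $m=1$, or $m=2$ and $R'\cong E_7$. The index is odd if and only if $R/2R\to E_8/2E_8$ is injective.
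\item[(R4)] For $R$ irreducible, translations by $R^\vee$, taken modulo the affine Weyl group, define an action of $R^\vee/R$ on the extended Dynkin diagram. It consists of all rotations for $\widetilde A_n$ and $\widetilde E_6$, and it reverses the long chain of $\widetilde E_7$. The non-zero element of $E_8/D_8$ exchanges the two ends of $\widetilde D_8$.
\item[(R5)] The root systems cut out by the non-zero linear forms $R\to\FF_2$ are $D_5$ and $A_5+A_1$ for $R=E_6$; they are $E_6$, $A_7$ and $D_6+A_1$ for $R=E_7$; and they are $D_8$ and $E_7+A_1$ for $R=E_8$.
\end{itemize}

\subsection{Chambers}
Let $\Pos\subseteq L\otimes\RR$ be the positive cone and $O^+(L)$ its stabilizer. Let $\Delta\subseteq L$ be a set of roots stable under $W(\Delta)$. A \emph{$\Delta$-chamber} is the closure in $L\otimes\RR$ of a connected component of $\Pos\setminus\bigcup_{r\in\Delta}r^\perp$. Given a chamber, a root of $\Delta$ is \emph{positive} if it is non-negative on the chamber, and \emph{simple} if moreover it defines a facet. We use the standard theory of reflection groups, see \cite[Chapter V]{Bou68} and \cite{Vin75}.
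\begin{itemize}
\item[(C1)] The group $W(\Delta)$ is generated by the simple reflections and acts simply transitively on the chambers. Every root of $\Delta$ is conjugate to a simple one. Any two chambers are joined by a gallery which crosses only hyperplanes separating them.
\item[(C2)] Distinct simple roots have non-negative product. Every positive root is a sum of simple roots, and a simple root is not a sum of several positive roots. A simple reflection $s_r$ permutes the positive roots other than $r$.
\item[(C3)] Let $T$ be a set of simple roots, $w\in W(T)$ and $x\in L$ with $x.t\ge0$ for all $t\in T$. Then $wx-x$ is a non-negative combination of $T$, by induction on the length of $w$. If also $wx.t\geq 0$ for all $t\in T$, then $wx=x$, and $w$ is a product of simple reflections fixing $x$.
\end{itemize}

\subsection{The Vinberg lattice}
We have $L\cong U\oplus E_8$. The space $V$ is non-degenerate and has $496$ vectors with $q=1$. By Witt's theorem \cite[\S4]{Kne02}, any isometry between subspaces of $V$ extends to $V$. The map $O^+(L)\to O(V)$ is surjective (see \cite[\S1]{All18}), and we denote its kernel by $G_0$. Hence every vector of $V$ with $q=1$ lifts to a root. Likewise every isotropic vector of $V$ lifts to a \emph{cusp}, by which we mean a primitive isotropic vector of $L$ in the closure of $\Pos$. The second part of the next lemma goes back to Barth and Peters \cite{BP83}.

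\begin{lemma}\label{lem:lift}
Let $f$ be a cusp.
\begin{enumerate}
\item Every isotropic $u\in V$ with $\bar f.u=1$ lifts to a cusp $g$ with $f.g=1$. We have $L=\Span{f,g}\oplus E_8$.
\item The group $G_0$ acts transitively on the cusps $f'$ with $\bar f'=\bar f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a lift $x$ of $u$ with $x.f=1$. Then $4\mid x^2$, and we take $g=x-\frac12x^2f$. The complement of $\Span{f,g}$ is even, unimodular and definite of rank $8$.

(2) Apply (1) to $f$ and $f'$ with the same $u$ to get $g$ and $g'$. The two complements have the same image in $V$. By (R2) there is an isometry between them which reduces to the identity. Extend it by $f\mapsto f'$, $g\mapsto g'$.
\end{proof}

For $z\in V$ with $q(z)=0$, let $\Delta_z$ be the set of all roots $r\in L$ with $\bar r.z=0$. These are the roots whose reflections fix $z$.

\begin{theorem}[Vinberg, Allcock]\label{thm:simplex}
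Let $L=\Span{f,g}\oplus E_8$ as above, let $\alpha_1,\dots,\alpha_8$ be simple roots of $E_8$, and let $\theta$ be the highest root. Let either $z=0$ and $t=g-f$, or $z=\bar f$ and $t=2g-\theta$. Then $\alpha_1,\dots,\alpha_8,f-\theta,t$ are the simple roots of a $\Delta_z$-chamber.
\end{theorem}
For $z=0$ this is \cite{Vin75}, see also \cite[Theorem 2.2]{All18}. For $z\neq0$ see \cite[\S2, Figure 2.2]{All18}, where these reflections are shown to generate the stabilizer of $z$ in $O^+(L)$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.65]
\draw (0,0)--(8,0); \draw (6,0)--(6,1);
\foreach \x in {0,...,8} \fill (\x,0) circle (3pt);
\fill (6,1) circle (3pt);
\node[below] at (0,-0.1) {$t$};
\begin{scope}[xshift=10cm]
\draw (1,0)--(8,0); \draw (6,0)--(6,1); \draw (2,0)--(2,1);
\foreach \x in {1,...,8} \fill (\x,0) circle (3pt);
\fill (6,1) circle (3pt); \fill (2,1) circle (3pt);
\node[left] at (1.9,1) {$t$};
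\end{scope}
\end{tikzpicture}
\caption{The $\Delta_z$-chambers for $z=0$ and for $z\ne0$.}\label{fig:trees}
\end{figure}

So the simple roots of any $\Delta_z$-chamber $C$ form one of the trees in Figure~\ref{fig:trees}. Nine of them form an $\widetilde E_8$ diagram whose null vector is a cusp $f_C\in C$. We denote the tenth by $t_C$. If $z\neq0$, then $\bar f_C=z$ and $t_C.f_C=2$.

\subsection{The nef cone of an Enriques surface}
Let $\pi\colon X\to Y$ be the K3 cover and $S_X$ its numerical lattice. The sublattice $\pi^*L\cong L(2)$ is primitive. Its complement $S_-$ is negative definite and has no roots. The next proposition is our only other geometric input.

\begin{proposition}\label{prop:nef}\leavevmode
\begin{enumerate}
\item A root $r\in L$ lies in $\Delta(Y)$ if and only if $(\pi^*r+v)/2\in S_X$ for some $v\in S_-$ with $v^2=-4$.
\item The nef cone $\Nef_Y$ is a $\Delta(Y)$-chamber with simple roots $\R(Y)$. Its stabilizer in $G_Y$ is $\Aut^*(Y)$.
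\item $G_0\subseteq G_Y$.
\end{enumerate}
\end{proposition}
See \cite{Dol84}, \cite[Proposition 2.2.1]{CDL25} and \cite[Lemmas 3.3, 3.4, Propositions 3.8, 3.10]{BGA24}. A proof of (3) without Torelli theorems is given in \cite[Theorem 3.4]{BMS26}.

\section{Root invariants}\label{sec:root}
We first recall Nikulin's construction and determine the possible types, compare \cite[\S3]{BGA25}. Let $K$ be the group of all $v\in S_-$ such that $(\pi^*x+v)/2\in S_X$ for some $x\in L$. Since $\pi^*L$ is primitive, $v\mapsto\bar x$ is a well defined linear map $K\to V$. Since $S_X$ is even, $v^2\equiv-2x^2 \bmod 8$. So $K(\frac12)$ is an even lattice and the map preserves $q$. By Proposition~\ref{prop:nef}(1) it sends the roots of $K(\frac12)$ onto $\DeltabarY$.

Two roots $v'\ne\pm v$ have different images. Otherwise $v.v'$ would be even in $K(\frac12)$, hence zero, and $(v-v')/2$ would be a root of $S_-$. Thus each connected component $\sigma$ of $\DeltabarY$ is identified with the graph of pairs of roots of an irreducible root lattice $R_\sigma\subseteq K(\frac12)$. We treat $\sigma$ and its intersections with subspaces as root systems.

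\begin{lemma}\label{lem:types}
The lattice $R_\sigma$ has rank at most $9$, so that $\#\sigma\le120$. The kernel of $R_\sigma/2R_\sigma\to V$ is zero, except that it may be $\ZZ/2\ZZ$ for $A_7$ and $D_8$.
\end{lemma}
\begin{proof}
Let $R\subseteq R_\sigma$ be an irreducible root lattice of rank at most $10$. A non-zero vector in the kernel of $R/2R\to V$ is isotropic and lies in the radical. The vectors with these two properties are
\[\textstyle\sum_i(-1)^i\epsilon_i\ \text{ for } A_3,A_7,\qquad 2\epsilon_1\ \text{ for }D_n,\qquad \pm\epsilon_1+\epsilon_2+\dots+\epsilon_n\ \text{ for }D_4,D_8.\]
The kernel contains no sum of two orthogonal roots. This excludes $2\epsilon_1$ and the vectors for $A_3$ and $D_4$. The two remaining vectors for $D_8$ differ by $2\epsilon_1$, so at most one is in the kernel.

If $R_\sigma$ had rank at least $10$, we could take $R=A_{10}$ or $D_{10}$ and would get $R/2R\cong V$. But $D_{10}/2D_{10}$ is degenerate, and $A_{10}/2A_{10}$ has $\binom{11}2+\binom{11}6+\binom{11}{10}=528$ vectors with $q=1$.
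\end{proof}

From now on we fix a component $\sigma$ and use the following notation:
\begin{itemize}
\item $\Delta\subseteq\Delta(Y)$ is the set of all roots $r\in L$ with $\bar r\in\sigma$;
\item $N$ is the $\Delta$-chamber containing $\Nef_Y$, and $\R$ is its set of simple roots;
\item $\Gamma$ is the group of elements of $G_Y$ which preserve $\sigma$ and $N$;
\item $\nu(\sigma)$ is the number of $\Gamma$-orbits on $\R$.
\end{itemize}

\begin{proposition}\label{prop:reduction}
The set $\R(Y)\cap\Delta\subseteq\R$ meets every $\Gamma$-orbit, and two of its elements are equivalent under $\Gamma$ if and only if they are equivalent under $\Aut(Y)$. Hence $\Aut(Y)$ has $\sum_\sigma\nu(\sigma)$ orbits on $\R(Y)$, where $\sigma$ runs through representatives of the $\Gbar_Y$-orbits of components.
\end{proposition}
\begin{proof}
Let $T=\R(Y)\setminus\Delta$. For $t\in T$ the reflection $s_t$ fixes $\sigma$ pointwise, and by (C2) it permutes the positive roots of $\Delta$. So $W(T)\subseteq\Gamma$. A gallery of $\Delta(Y)$-chambers inside $N$ crosses no hyperplane of $\Delta$. Therefore the $\Delta(Y)$-chambers in $N$ are the $w\Nef_Y$ with $w\in W(T)$. It follows that
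\begin{equation}\label{eq:R}
\R=W(T)\,(\R(Y)\cap\Delta),
\end{equation}
and that every $\gamma\in\Gamma$ has the form $w\varphi$ with $w\in W(T)$ and $\varphi\in\Aut^*(Y)$ preserving $\sigma$.

Let $r,r'\in\R(Y)\cap\Delta$. If $w\varphi r=r'$, then $\varphi r=r'$ by (C3), since both vectors are non-negative on $T$. Conversely, an automorphism taking $r$ to $r'$ preserves $\sigma$ and $N$. For the last claim note that $W(Y)$ preserves each component, so that $\Aut(Y)$ and $\Gbar_Y$ have the same orbits on the components.
\end{proof}

\section{Moving curves into fibers}\label{sec:fibers}
It remains to compute $\nu(\sigma)$. We keep geometric language for the enlarged cone: a \emph{curve} is now an element of $\R$, a vector is \emph{nef} if it lies in $N$, and a \emph{half fiber} is a nef cusp. We write $r\sim r'$ for curves in the same $\Gamma$-orbit.

The first three lemmas are lattice versions of familiar facts about elliptic fibrations, compare \cite[\S5]{BGA24}. The symmetries in Lemma~\ref{lem:fibers}(3) play the role of the Mordell--Weil group of the Jacobian, as in \cite[\S4]{Dol84}.

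\begin{lemma}\label{lem:fibers}
Let $f$ be a half fiber and $\Phi$ the image of $\Delta\cap f^\perp$ in $M=f^\perp/\ZZ f\cong E_8$.
\begin{enumerate}
\item The set $\Delta\cap f^\perp$ reduces onto $\sigma\cap\bar f^\perp$. So $\Phi/{\pm1}$ is the image of $\sigma\cap\bar f^\perp$ in $M/2M=\bar f^\perp/\Span{\bar f}$.
\item The curves orthogonal to $f$ form a disjoint union of extended Dynkin diagrams, the \emph{fibers} of $f$, one for each irreducible component of $\Phi$. A fiber $F$ has $[F]=f$ if $\bar r+\bar f\in\sigma$ for $r\in F$, and $[F]=2f$ otherwise. We call it \emph{double} or \emph{simple} accordingly. Only cycles can be double. Every extended Dynkin diagram of curves is a fiber of some half fiber.
\item Let $R\subseteq M$ be the root lattice spanned by the image of $F$, let $R'$ be its primitive closure, and set $m(F)=[R':R]$. If $F$ is simple, then each element of $R'^\vee/R$ acts on $F$ like some element of $\Gamma$. If $F$ is double, this holds for twice each element.
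\end{enumerate}
\end{lemma}
By (R3) and (R4), part (3) says that $\Gamma$ rotates a simple cycle by $m(F)$ steps and a double cycle by $2m(F)$ steps. It also rotates each $\widetilde E_6$ fiber and exchanges the ends of each $\widetilde E_7$ or $\widetilde D_8$ fiber.
\begin{proof}
(1) Let $v\in\sigma\cap\bar f^\perp$. By (R2) there is a root $r\in f^\perp$ with $\bar r\in\{v,v+\bar f\}$. Then $r$ or $r+f$ lifts $v$.

(2) Let $\Psi$ be a component of $\Phi$. Lifts of its simple roots to $\Delta$ generate a copy of $\Psi$ in $\Delta$. Membership in $\Delta$ is a condition modulo $2$, and $W(\Psi)$ is transitive on $\Psi$. So the preimage of $\Psi$ in $\Delta$ is the affine root system $\Psi+k\ZZ f$, where $k=1$ if $\bar r+\bar f\in\sigma$ for $r\in\Psi$, and $k=2$ otherwise. An interior point of $N$ singles out an alcove. The walls of this alcove are the indecomposable positive roots of $\Psi+k\ZZ f$, and they form an extended Dynkin diagram with null vector $kf$. Since $f$ is nef, a sum of positive roots is orthogonal to $f$ only if all summands are. So by (C2) these diagrams consist exactly of the curves orthogonal to $f$.

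Suppose that $k=1$ and that $\Psi$ has rank $n\ge2$ and Coxeter number $\kappa$. Its preimage in $\sigma\cap\bar f^\perp$ is a connected component with $n\kappa$ vertices of valency $4\kappa-8$. By (R1) this component has Coxeter number $2\kappa-2$ and rank $n\kappa/(\kappa-1)$. So $\kappa-1$ divides $n$, and $\Psi$ is of type $A_n$.

Finally, the null vector of an extended Dynkin diagram of curves is isotropic and nef. So the diagram lies in a fiber, and hence equals it.

(3) For $\lambda\in f^\perp$ the Eichler transformation
\[\tau(x)=x+2(x.f)\lambda-2(x.\lambda)f-2\lambda^2(x.f)f\]
lies in $G_0\subseteq G_Y$ and fixes $f$. On $\Psi+k\ZZ f$ it is the translation by the image of $\frac2k\lambda$ in $R^\vee$. Choose $w\in W(\Delta)$ with $w\tau\in\Gamma$. Then $wf$ is nef, so $w\in W(\Delta\cap f^\perp)$ by (C3). Thus $w\tau$ acts on $F$ as the class of $\frac2k\lambda$ in $R^\vee/R$. Since $M$ is unimodular, its image in $R^\vee$ is $R'^\vee$.
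\end{proof}

\begin{lemma}\label{lem:transitive}
Let $f,f'$ be half fibers with $\bar f'\in W(\sigma)\bar f$. Then $f'=\gamma f$ for some $\gamma\in\Gamma$ with $\bar\gamma\in W(\sigma)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lift}(2), $f'=\varphi f$ for some $\varphi\in G_0W(\Delta)$. Choose $w\in W(\Delta)$ with $\gamma=w\varphi\in\Gamma$. Then $\gamma f=wf'$ is nef, so it equals $f'$ by (C3).
\end{proof}

\begin{lemma}\label{lem:pair}
Let $f$ be a half fiber and $u\in V$ isotropic with $\bar f.u=1$ and $\bar f+u\notin\sigma$. Then there is a half fiber $g$ with $f.g=1$ and $\bar g\in W(\sigma\cap\bar f^\perp)u$. The curves orthogonal to both $f$ and $g$ reduce to a system of simple roots of $\sigma\cap\bar f^\perp\cap\bar g^\perp$.
\end{lemma}
\begin{proof}
Lift $u$ to a cusp with product $1$ with $f$. In its $W(\Delta\cap f^\perp)$-orbit choose $g$ with minimal product with a fixed integral interior point of $N$. Then $g.r\ge0$ for all curves $r\in f^\perp$. Any other curve is $r=af+bg+y$ with $b>0$ and $y\in\Span{f,g}^\perp$. If $a=g.r$ were negative, $-2=2ab+y^2$ would force $r=g-f$, contrary to $\bar f+u\notin\sigma$. So $g$ is nef.

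By (C2) the curves in $\Span{f,g}^\perp\cong E_8$ are the simple roots of $\Delta\cap\Span{f,g}^\perp$. By (R2) reduction identifies this root system, up to signs, with $\sigma\cap\bar f^\perp\cap\bar g^\perp$.
\end{proof}

We come to the main step. Its proof shifts a simple root along a chain, a standard device in the study of normalizers in Coxeter groups \cite{BH99}.

\begin{proposition}\label{prop:key}\leavevmode
\begin{enumerate}
\item Every curve lies in a fiber.
\item Let $z\in\sigma^\perp$ be isotropic. Then there is a half fiber $f$ with $\bar f=z$, and for any such $f$, every curve is equivalent to a curve orthogonal to $f$.
\item Any two half fibers of class $z$ as in (2) are connected by a sequence of half fibers in which each step has the form $f\mapsto f+2t$, with a root $t\notin\Delta$ such that $t.f=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) put $z=0$. In all cases $\Delta\subseteq\Delta_z$, so $N$ is tiled by $\Delta_z$-chambers. We have $\Delta\neq\Delta_z$: in the notation of Theorem~\ref{thm:simplex}, the roots $\alpha$ and $\alpha+f$ with $\alpha\in E_8$ lie in $\Delta_z$ and give $240>\#\sigma$ classes in $V$.

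Let $r$ be a curve. It is a simple root of some $\Delta_z$-chamber $C\subseteq N$. We claim that $C$ can be chosen with $r\neq t_C$. Suppose that $r=t_C$. Since $\Delta\ne\Delta_z$, not all simple roots of $C$ lie in $\Delta$. Let $r=p_1,p_2,\dots,p_k$ be a shortest path in the tree of $C$ with $p_k\notin\Delta$, and set $w=s_{p_k}\cdots s_{p_1}$. The gallery $C,\ s_{p_k}C,\ s_{p_k}s_{p_{k-1}}C,\dots,wC$ crosses the hyperplanes of the roots
\[p_k,\quad p_{k-1}+p_k,\quad\dots,\quad p_1+\dots+p_k.\]
These are conjugate to $p_k$ under the reflections in $p_1,\dots,p_{k-1}\in\Delta$, so none of them lies in $\Delta$. Hence $wC\subseteq N$. Moreover $r=wp_2$ is a simple root of $wC$ different from $t_{wC}=wp_1$. This proves the claim.

Now $r$ is orthogonal to the half fiber $f_C$. This gives (1), and together with Lemma~\ref{lem:transitive} it gives (2).

(3) By Theorem~\ref{thm:simplex} a half fiber $f$ of class $z$ equals $f_C$ for some $\Delta_z$-chamber $C$. An element of $W(\Delta)$ moves $C$ into $N$, and it fixes $f$ by (C3). So we may assume $C\subseteq N$. Any two such chambers are joined by a gallery in $N$. Crossing a wall of $C$ leaves $f_C$ unchanged unless the wall is $t_C^\perp$. In that case $t_C\notin\Delta$, and $f_C$ is replaced by $f_C+2t_C$.
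\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
Let $f\in\Nef_Y$ be the class of the half fiber and $r\in\R(Y)\cap\Delta$. By Proposition~\ref{prop:key}(2) and \eqref{eq:R}, $r\sim wr'\in f^\perp$ for some $w\in W(T)$ and $r'\in\R(Y)\cap\Delta$. By (C3), $0\le r'.f\le wr'.f=0$. Now apply Proposition~\ref{prop:reduction} to $r$ and $r'$.
\end{proof}

\begin{corollary}\label{cor:AE}
Let $R_\sigma$ be $A_n$ with $n\le8$, or $E_n$. Then there is a half fiber $f$ with $\bar f\in\sigma^\perp\setminus\Span\sigma$. It has a single fiber $F$, which is simple, of type $\widetilde R_\sigma$, and meets every orbit of curves.

Let $\ell$ be a linear form on $\Span\sigma$ and $\rho$ a component of $\sigma\cap\ker\ell$. Then some half fiber $g$ with $f.g=1$ has a simple fiber of type $\widetilde\rho$ which shares a Dynkin diagram of type $\rho$ with $F$.
\end{corollary}
\begin{proof}
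The space $\Span\sigma$ is isometric to a subspace of $E_8/2E_8$: use $A_7\subseteq E_7\subseteq E_8$ for the type $(A_7,\ZZ/2\ZZ)$, an embedding of index $3$ for $A_8$, and a primitive embedding otherwise. By Witt's theorem $\sigma^\perp$ contains a hyperbolic plane. An isotropic vector $z$ of this plane is not in $\Span\sigma$. The first part follows from Proposition~\ref{prop:key}(2) and Lemma~\ref{lem:fibers}.

Choose $u\in V$ which induces $\ell$ on $\Span\sigma$ and has $u.z=1$. After adding $z$ if necessary, $u$ is isotropic. No vector having product $1$ with $z$ lies in $\Span\sigma$. So Lemma~\ref{lem:pair} applies and gives $g$ with $\bar g\notin\Span\sigma$. The fibers of $g$ are then simple, and their types are given by the components of $\sigma\cap\bar g^\perp\cong\sigma\cap\ker\ell$. As $\sigma\subseteq\bar f^\perp$, the last assertion of Lemma~\ref{lem:pair} provides the shared diagram.
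\end{proof}

\section{Orbits of rational curves}\label{sec:orbits}
We now compute $\nu(\sigma)$ for each type in Lemma~\ref{lem:types}. By Proposition~\ref{prop:reduction} this proves Theorem~\ref{thm:main}.

\subsection{The case \texorpdfstring{$A_n$}{An}}
\begin{proposition}
If $R_\sigma=A_n$ with $n\le8$, then $\nu(\sigma)=1$.
\end{proposition}
\begin{proof}
Let $F$ be the cycle of Corollary~\ref{cor:AE}. For the types $(A_n,0)$ with $n\le7$ we have $m(F)=1$ by (R3), since $\Span\sigma$ injects into $M/2M$. So $F$ lies in one orbit.

For $(A_7,\ZZ/2\ZZ)$ and $(A_8,0)$ we have $m(F)\le3$, so any three consecutive curves of $F$ represent all orbits. The sum of the first four coordinates defines a linear form $\ell$ on $\Span\sigma$; for $A_7$ note that it vanishes on $\sum(-1)^i\epsilon_i$. The system $\sigma\cap\ker\ell$ has a component $A_3$. Hence three consecutive curves of $F$ lie in a simple cycle of length $4$, and so they are equivalent.
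\end{proof}

For $A_9$ the space $\sigma^\perp$ has no isotropic vector, and we use Proposition~\ref{prop:key}(1) instead.

\begin{proposition}
If $R_\sigma=A_9$, then $\nu(\sigma)=1$.
\end{proposition}
\begin{proof}
Give the $\FF_2$-space of subsets of $\{1,\dots,10\}$ the form $q(I)=\binom{\#I}2$, so that $I.J=\#I\,\#J+\#(I\cap J)$. It is non-degenerate with $496$ vectors of value $1$, hence isometric to $V$. The even subsets form a copy of $A_9/2A_9$. By Witt's theorem we may identify $V$ with this space in such a way that $\sigma$ is the set of pairs. Then $W(\sigma)$ is the symmetric group.

If $g$ is a half fiber with $\#\bar g=5$, the pairs contained in $\bar g$ give a simple cycle $P(g)$ of length $5$. By Lemmas~\ref{lem:fibers}(3) and~\ref{lem:transitive}, the curves of all the $P(g)$ lie in a single orbit.

Let $F$ be any fiber, $f$ its half fiber and $I=\bar f$. The set $\sigma\cap I^\perp$ consists of the pairs contained in $I$ or in its complement $I^c$. So $F$ comes from the pairs in a set $H\in\{I,I^c\}$ with $\#H\ge2$. If $H=I$ has four elements, $F$ is a double cycle of length $3$. Otherwise it is a simple cycle of length $\#H$. In any case the orbits meeting $F$ are all represented by any one of its curves if $\#H\le6$, by any two consecutive curves if $\#H=8$, and by any three consecutive curves if $\#H=9$.

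The table lists all sizes of isotropic $I$. Choose a set $J$ of five elements as indicated.
\[\begin{array}{c|ccccc}
(\#I,\ \#I^c)&(1,9)&(4,6)&(5,5)&(8,2)&(9,1)\\\hline
(\#(J\cap I),\ \#(J\cap I^c))&(0,5)&(3,2)&(2,3)&(3,2)&(4,1)
\end{array}\]
Then $I.J=1$ and $I+J\notin\sigma$. After permuting $I$ and $I^c$, Lemma~\ref{lem:pair} gives a half fiber $g$ with $\bar g=J$ such that $F$ and $P(g)$ share a chain of $\#(J\cap H)-1$ curves. By the table this chain is long enough to represent all orbits meeting $F$. Since every curve lies in some $F$, we are done.
\end{proof}

\subsection{The case \texorpdfstring{$D_n$}{Dn}}
Let $R_\sigma=D_n$ and let $z\in\sigma^\perp$ be the image of $2\epsilon_1$. It is isotropic, and adding $z$ exchanges the classes of $\epsilon_i+\epsilon_j$ and $\epsilon_i-\epsilon_j$. So $\sigma+z=\sigma$, and $\sigma$ modulo $z$ is of type $A_{n-1}$. Hence a half fiber $f$ of class $z$ has a single fiber, a double cycle
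\[F=\{r_i\mid i\in\ZZ/n\ZZ\},\qquad f=\textstyle\sum_i r_i.\]
It meets every orbit by Proposition~\ref{prop:key}(2). The $\bar r_i$ span $\Span\sigma$, so their images in $M/2M$ span a space of dimension $\dim\Span\sigma-1$. By (R3), the number $m=m(F)$ is $1$ for the types $(D_n,0)$ with $n\le8$, it is $2$ for $(D_8,\ZZ/2\ZZ)$, and it is $3$ for $(D_9,0)$.

\begin{proposition}
We have $\nu(\sigma)=1$ for the types $(D_n,0)$ with $n\le8$, and $\nu(\sigma)\le2$ for the types $(D_8,\ZZ/2\ZZ)$ and $(D_9,0)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:pair}, applied to any isotropic $u$ with $u.z=1$, gives a half fiber $g$ with $f.g=1$. We may assume that $g.r_0=1$ and that $g$ is orthogonal to the other $r_i$. We have $\bar g\notin\Span\sigma$, and $\sigma\cap\bar g^\perp$ maps bijectively to $\sigma$ modulo $z$. So the fiber of $g$ is a simple cycle $F'=\{r_0',r_1,\dots,r_{n-1}\}$. Both $m(F)$ and $m(F')$ can be computed from $r_1,\dots,r_{n-1}\in\Span{f,g}^\perp$. Thus $\Gamma$ rotates $F'$ by $m$ steps.

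From $2=[F'].r_0=2+r_0'.r_0$ we get $r_0'.r_0=0$. So $r_0,r_1,r_0',r_{n-1}$ is a cycle of length $4$. Whether it is simple or double, $\Gamma$ rotates it by two steps. Hence $r_0\sim r_0'$, so that $F'$ meets every orbit and $\nu(\sigma)\le m$. Also $r_1\sim r_{n-1}$, which for $n=9$ lowers the bound to $2$.
\end{proof}

\begin{proposition}\label{prop:Dlower}
We have $\nu(\sigma)\ge2$ for the types $(D_8,\ZZ/2\ZZ)$ and $(D_9,0)$.
\end{proposition}
\begin{proof}
Here $(n,m)=(8,2)$ or $(9,3)$. The lattice $\Span F$ contains $f$, so it has index $m$ in its primitive closure. Hence, up to a scalar, there is exactly one non-trivial relation $\sum\lambda_ir_i=0$ in $L/mL$. Let $S(f)\subseteq F$ be its support. Taking products with the $r_i$ shows that the $\lambda_i$ form an arithmetic progression modulo $m$. It is not constant because $f$ is primitive. After scaling and renumbering,
\[\textstyle\sum_i i\,r_i\in mL,\qquad S(f)=\{r_i : m\nmid i\}.\]
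We show that $S(f)$ is the same for all half fibers of class $z$. This suffices. Indeed $\Gamma$ fixes $z$, the only non-zero vector in the radical of $\Span\sigma$, and so it preserves $S(f)$, which contains $r_1$ but not $r_0$.

By Proposition~\ref{prop:key}(3) we need only compare $f$ with a half fiber $f'=f+2t$, where $t\notin\Delta$ is a root and $t.f=2$. If $t$ is orthogonal to $S(f)$, then $S(f)$ lies in the fiber of $f'$ and supports a relation modulo $m$, so that $S(f')=S(f)$.

The integers $t.r_l=\frac12f'.r_l$ are non-negative with sum $2$. So $t.r_l=\delta_{li}+\delta_{lj}$ for some $i,j$, and the relation gives $m\mid i+j$. We must show that $m\mid i$. After exchanging $i$ and $j$ if necessary, $j=i+2k$ in $\ZZ/n\ZZ$, with $0\le k\le2$ if $n=8$ and $0\le k\le4$ if $n=9$. The vector
\[y=t+r_{i+1}+r_{i+3}+\dots+r_{i+2k-1}\]
is a sum of $k+1$ orthogonal roots and has even product with every $r_l$. Thus $\bar y\in\sigma^\perp$ and $q(\bar y)\equiv k+1$. Moreover,
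\begin{equation}\label{eq:k1}
k=1\quad\text{implies}\quad \bar y\notin\{0,z\},
\end{equation}
for otherwise $\bar t\in\{\bar r_{i+1},\bar r_{i+1}+z\}\subseteq\sigma$.

Let $n=9$. Then $\sigma^\perp=\{0,z\}$. So $k$ is odd, and $k=3$ by \eqref{eq:k1}. Now $3\mid i+j$ gives $3\mid i$.

Let $n=8$, and suppose that $i$ is odd. The vector $d=\frac12(r_1+r_3+r_5+r_7)\in L$ satisfies $y.d=k+1$. Its image in $M$ generates $R'\cong E_7$ over $R\cong A_7$. Let $\eta$ be the image of $\bar y$ in $M/2M$. If $k$ is even, then $\eta$ is the class of a root of $M$. This root has even product with all roots of $R$, so it is orthogonal to $R$ and hence to $d$. But $y.d$ is odd. So $k=1$. Then $\eta$ is orthogonal to the reduction of $R'$, so it is zero or the class of the root spanning $R'^\perp$. As $q(\eta)=0$, it is zero. This contradicts \eqref{eq:k1}.
\end{proof}

\subsection{The case \texorpdfstring{$E_n$}{En}}
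Throughout, $F$ is the fiber of Corollary~\ref{cor:AE}. The linear forms $\ell$ needed there are supplied by (R5).

\begin{proposition}
If $R_\sigma=E_6$, then $\nu(\sigma)=1$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:AE} with $\rho=A_5$, the center and two arms of $F$ lie in a simple cycle of length $6$, hence in one orbit. The rotation of $F$ takes care of the third arm.
\end{proof}

For $E_7$ and $E_8$ we separate the orbits by finding the image $\overline\R$ of $\R$ in $V$. The next lemma is a variant of the usual argument that no further wall can be added to a simplex of finite volume.

\begin{lemma}\label{lem:basis}
Let $B$ be a connected set of ten curves whose classes span $\Span\sigma$. Suppose that for each $b\in B$ there is a vector $t_b\in L$, orthogonal to $B\setminus\{b\}$, which is either nef with $t_b.b>0$ or a root with $t_b.b=2$. Then $\overline\R=\overline B$.
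\end{lemma}
\begin{proof}
The set $B$ is a basis of $L\otimes\QQ$ with dual basis $t_b/(t_b.b)$. Suppose that a subset of $B$ spans an indefinite space. By the Perron--Frobenius theorem its Gram matrix has a non-negative eigenvector with positive eigenvalue. The corresponding combination of curves is nef of positive square. Let $h$ be such a vector for $B$ itself. Since $B$ is connected, all its coefficients are positive, so $h.t_b>0$ for all $b$.

Let $t=t_b$ be a root. Then $\bar t\in\sigma^\perp$, so $s_t$ fixes $\sigma$ pointwise and preserves $\Delta$. Also $t\notin\Delta$, because $\sigma$ has no isolated vertex. The set $B\setminus\{b\}$ spans the indefinite space $t^\perp$, which therefore contains a nef vector $h'$ of positive square. A root of $\Delta$ in the definite space $h'^\perp$ has even product with $t$, so it is fixed by $s_t$. Any other positive root $r$ has $s_t(r).h'=r.h'>0$. Hence $s_t$ preserves $N$. It permutes the curves and does not change their classes in $V$.

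Among the curves with a given class in $V$ choose $x$ with $x.h$ minimal. This is possible since $h^2>0$. Then $x.t_b\ge0$ for all $b$: this is clear if $t_b$ is nef, and otherwise it follows from $s_{t_b}(x).h\ge x.h$. If $x$ were not in $B$, we would get
\[-2=x^2=\sum_{b\in B}\frac{(x.b)(x.t_b)}{t_b.b}\ge0.\qedhere\]
\end{proof}

We apply this to the two graphs of Figure~\ref{fig:B}. In both, distinct vertices have distinct sets of neighbors, so $B\to\overline B$ is an isomorphism of graphs. Since $\Gamma$ acts on the graph $\overline\R$, the conclusion of the lemma implies that equivalent curves of $B$ are related by a symmetry of $B$.

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \i in {0,...,7}{
  \draw ({45*\i}:1.3)--({45*\i+45}:1.3);
  \fill ({45*\i}:1.3) circle (2pt);
  \node at ({45*\i}:1.65) {$b_{\i}$};}
\draw (1.3,0)--(-1.3,0); \draw (0,1.3)--(0,-1.3);
\fill (0.65,0) circle (2pt); \node[below] at (0.65,0) {$c$};
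\fill (0,0.65) circle (2pt); \node[left] at (0,0.65) {$c'$};
\begin{scope}[xshift=6cm]
\foreach \i in {0,...,7}{
  \draw ({45*\i}:1.3)--({45*\i+45}:1.3);
  \fill ({45*\i}:1.3) circle (2pt);
  \node at ({45*\i}:1.65) {$b_{\i}$};}
\draw (1.3,0)--(0.5,0); \draw (-1.3,0)--(-0.5,0);
\fill (0.5,0) circle (2pt); \node[above] at (0.5,0) {$c$};
\fill (-0.5,0) circle (2pt); \node[above] at (-0.5,0) {$c'$};
\end{scope}
\end{tikzpicture}
\caption{The graph $B$ for $E_7$ (left) and $E_8$ (right).}\label{fig:B}
\end{figure}

\begin{proposition}
If $R_\sigma=E_7$, then $\nu(\sigma)=2$.
\end{proposition}
\begin{proof}
Write $F$ as a chain $b_1,\dots,b_7$ with a further curve $c$ attached to $b_4$. Corollary~\ref{cor:AE} with $\rho=A_7$ gives a half fiber $g$ with a simple cycle $F'=\{b_0,\dots,b_7\}$. From $g.[F]=2$ we get $g.c=1$, and then $[F'].c=2$ gives $b_0.c=1$. Since $m(F')\le2$, we have $b_i\sim b_{i+2}$. The curves $b_2,\dots,b_6,c,b_0$ form an $\widetilde E_6$ fiber, whose rotation gives $c\sim b_3$. So $\nu(\sigma)\le2$.

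The curves $b_1,b_7,b_0,c,b_4,b_3,b_5$ form a $\widetilde D_6$ fiber. It is simple, and its half fiber $g'$ has $g'.b_2=g'.b_6=1$. By (R5), $\sigma\cap\bar g'^\perp$ is of type $D_6+A_1$. So $g'$ has a second fiber; let $c'$ be a curve in it. The numbers $c'.b_2$ and $c'.b_6$ lie between $0$ and $2$, and their sum $c'.[F']$ is even. They are not both even, because $\overline F$ spans $\Span\sigma$ and $\bar c'\notin\sigma^\perp$. So both are $1$. We obtain the left graph $B$ of Figure~\ref{fig:B}, a tetrahedron with subdivided edges.

If $b\in B$ has valency $3$, let $f_b$ be the null vector of the hexagon through the other three vertices of valency $3$. If $b$ has valency $2$, let $f_b$ be half the null vector of the $\widetilde D_6$ fiber obtained by deleting $b$ and its neighbors. In both cases $f_b\in L$ has product $1$ with the neighbors of $b$ and product $0$ with the rest of $B$. So the roots $t_b=f_b-b$ satisfy the hypothesis of Lemma~\ref{lem:basis}. Hence vertices of different valency are inequivalent.
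\end{proof}

\begin{proposition}
If $R_\sigma=E_8$, then $\nu(\sigma)=4$.
\end{proposition}
\begin{proof}
Write $F$ as a chain $c,b_0,\dots,b_6$ with a further curve $c'$ attached to $b_4$. Corollary~\ref{cor:AE} with $\rho=D_8$ gives a half fiber $g$ with a $\widetilde D_8$ fiber $F'$. It consists of $F\setminus\{b_6\}$ and a curve $b_7$ attached to $b_0$. From $g.[F]=2$ we get $g.b_6=1$, and then $[F'].b_6=2$ gives $b_6.b_7=1$. So $B=F\cup F'$ is the right graph of Figure~\ref{fig:B}. The orbits of its symmetry group are
\begin{equation}\label{eq:four}
\{b_0,b_4\},\qquad\{b_2,b_6\},\qquad\{b_1,b_3,b_5,b_7\},\qquad\{c,c'\}.
\end{equation}

Exchanging the ends of the $\widetilde E_7$ fiber $F''=\{b_1,\dots,b_7,c'\}$ gives $b_i\sim b_{8-i}$. Exchanging the ends of $F'$ gives $b_0\sim b_4$ and $b_1\sim b_3$, and it maps $\{c,b_7\}$ to $\{c',b_5\}$. So either $c\sim c'$ directly, or $c\sim b_5\sim b_7\sim c'$. Thus each set in \eqref{eq:four} lies in one orbit, and $\nu(\sigma)\le4$.

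It remains to check the hypothesis of Lemma~\ref{lem:basis}. Up to symmetry there are four cases. For $b=b_7,b_6,b_0$ take the nef vectors $t_b=[F],[F'],[F'']$, respectively. For $b=c$ take the root $t_c=\frac12[F'']-c$. Hence the four sets in \eqref{eq:four} lie in different orbits.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The graphs of Figure~\ref{fig:B} are known. They are subgraphs of Kond\=o's graphs of types V and I \cite{Kon86}. The right one, and the left one without $c'$, also appear in \cite[\S7]{BGA25}.
\end{remark}

\end{document}
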